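\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Wave equation with square-summable potential]{Wave equation with
square-summable potential: asymptotics and wave operators from an energy
identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Denisov's theorems on the long-time asymptotics and
the modified wave operators for the half-line wave equation with a potential
in $L^2(\R^+)$. An energy identity yields a Bessel inequality for the
generalized eigenfunctions, and this inequality shows that the modified Jost
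functions converge in $L^2$ of the spectral measure. No trace identities,
factorization of analytic functions, or bounds for singular oscillatory
integrals are needed.
\end{abstract}

\section{Introduction}

Let $q\in L^2(\R^+)$ be real-valued. This note is about the large-time
behavior of solutions to
\begin{equation}\label{wave}
y_{tt}=y_{xx}-q(x)y,\quad y(0,t)=0,\quad y(x,0)=\phi(x),\quad y_t(x,0)=\psi(x),
\end{equation}
where $x,t\ge0$. If $q=0$, a localized wave is eventually translated to the
right with unit speed. In general, the evolution is governed by the
self-adjoint operator
\[
Hf=-f''+qf,\qquad \mathcal D(H)=\{f\in W^{2,2}(\R^+):\ f(0)=0\}.
\]
Its absolutely continuous spectrum fills $\R^+$ by the theorem of Deift and
Killip \cite{dk}. This can fail for $q\in L^p$ with any $p>2$ \cite{kls}.

Denisov \cite{den} proved that the absolutely continuous part of the wave
travels ballistically. He found its limiting profile when $\int_0^\infty q$
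converges. He also showed that the modified wave operator exists if
$q\in L^2(\R^+)$ and $|q(x)|\le C(1+x)^{-1/2}$, and that it exists in the
Ces\`aro sense for every $q\in L^2(\R^+)$. His proof starts from the
Killip--Simon sum rule \cite{ks} and a multiplicative representation of the
modified Jost function. It continues with a weak limit computed from the Green
function, boundary estimates for analytic functions, and a uniform bound for a
singular oscillatory integral. Related results on wave operators are in
\cite{ck} for the Schr\"odinger evolution with $q\in L^p$, $p<2$, in
\cite{dirac,b,bd} for Dirac operators and Krein strings, and in \cite{dy} for
Jacobi matrices.

We prove Denisov's results under the same hypotheses, using only Weyl theory
and elementary Fourier analysis. The Deift--Killip theorem is obtained on the
way. The model is a classical argument for orthogonal polynomials on the unit
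circle and for Krein systems \cite{opuc,krein}. There the increments of the
reversed polynomials are orthogonal with respect to the spectral measure, so
square summability of the coefficients gives convergence at once. For $H$ the
increments are not orthogonal. Our main observation, Lemma~\ref{bessel}, is
that they still satisfy a Bessel inequality once the WKB phase is included. We
have not seen this inequality in the literature. Its proof adapts the usual
computation of the energy flux through a light cone. Passing to the limit from
truncated potentials is a standard device \cite{car,dk}. The modified Jost
functions, the modified free dynamics, the formulas for the limits, and the
localization of the free wave by its second moment all come from \cite{den}.

Section 2 recalls the spectral theory of $H$ and proves the Bessel inequality.
Section 3 derives the asymptotics of the modified Jost functions. Sections 4
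and 5, which are independent of each other, treat the limiting profile and the
wave operator. The Appendix is not used in these proofs. It checks that the
limit found in Section 3 is the same function as in \cite{den}.

We write $\|\cdot\|$ for the norm in $L^2(\R^+)$, $P_S$ for the spectral
projections of $H$, and
\[
\hat f(k)=\int_\R f(x)e^{ikx}dx,\qquad Q(x)=\int_0^x q(s)ds,\qquad
q_R=q\chi_{[0,R]}.
\]
The letter $I$ denotes a compact interval in $(0,\infty)$. In Sections 2--4,
the constants $C$ depend only on $I$ and on an upper bound for $\|q\|$.

\section{The stationary operator: preliminaries and a Bessel inequality}

\subsection{The spectral measure}

Let $u(x,k)$ solve
\[
-u''+qu=k^2u,\qquad u(0,k)=0,\quad u'(0,k)=1.
\]
Restrict the spectral measure $d\rho(E)$ of $H$ to $E>0$ and rewrite it in the
variable $k=\sqrt E$. Call the resulting measure
$d\sigma=\sigma'dk+d\sigma_s$, and let $\|\cdot\|_\sigma$ be the norm in
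$L^2(\sigma)$. We use two standard facts.

The first is the eigenfunction expansion \cite[Chapter 9]{teschl}. The map
\[
[Ug](x)=\int_0^\infty g(k)u(x,k)\,d\sigma(k)
\]
is unitary from $L^2(\sigma)$ onto the range of $P_{(0,\infty)}$, and it takes
multiplication by $k^2$ to $H$. The negative spectrum of $H$ is discrete.

The second is a form of Carmona's formula \cite{car}; see also
\cite[Section 2]{lsw}. The measure $\sigma_R$ that corresponds to $q_R$
satisfies
\begin{equation}\label{carmona}
d\sigma_R=\frac2\pi\,\frac{k^2\,dk}{u'(R,k)^2+k^2u(R,k)^2},\qquad
\lim_{R\to\infty}\int\varphi\,d\sigma_R=\int\varphi\,d\sigma
\end{equation}
for every $\varphi\in C_c(0,\infty)$. We recall the reason. If $F$ is the
solution for $q_R$ that equals $e^{ikx}$ for $x\ge R$, the Weyl function of
$q_R$ is $F'(0)/F(0)$. Constancy of Wronskians gives
$F(0)=e^{ikR}(u'-iku)(R,k)$ and, for real $k$, $\Im(F'\bar F)=k$. This is the
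first formula. The second holds because the Weyl functions converge in the
limit point case.

\begin{lemma}\label{sobolev}
If $(1+k)g\in L^2(\sigma)$, then
$\|Ug\|_\infty\le\|Ug\|_{W^{1,2}}\le C\|(1+k)g\|_\sigma$.
\end{lemma}

\begin{proof}
The function $y=Ug$ belongs to the form domain $W^{1,2}_0(\R^+)$ of $H$, and
$\|y\|_\infty^2\le2\|y\|\|y'\|\le\|y\|^2_{W^{1,2}}$. Hence
\[
\|y\|_{W^{1,2}}^2=\|g\|_\sigma^2+\|kg\|_\sigma^2-\int_0^\infty q|y|^2dx
\le\|(1+k)g\|_\sigma^2+\|q\|\,\|g\|_\sigma\|y\|_{W^{1,2}},
\]
and the bound follows.
\end{proof}

\subsection{Modified Jost functions}

For $k>0$ and $x\ge0$, put
\begin{equation}\label{defj}
\theta(x,k)=kx-\frac{Q(x)}{2k},\qquad
j_x(k)=e^{i\theta(x,k)}\bigl(u'(x,k)-iku(x,k)\bigr).
\end{equation}
This is the function $j_m(k,x)$ of \cite{den}. It is continuous in $k$ and
depends only on the restriction of $q$ to $[0,x]$. Since $u$ is real,
\begin{equation}\label{uj}
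ku=\frac1{2i}\bigl(\overline{j_x}\,e^{i\theta}-j_xe^{-i\theta}\bigr),\qquad
|j_x|^2=(u')^2+k^2u^2.
\end{equation}
From $u''=(q-k^2)u$ and $\theta'=k-q/(2k)$, we get
\begin{equation}\label{der}
\partial_x\overline{j_x}=\frac{iq}{2k}\,e^{-i\theta}(u'-iku).
\end{equation}

\subsection{The Bessel inequality}

We now show that the functions $e^{-i\theta}(u'-iku)$ in \eqref{der}, indexed
by $x$, obey the same upper bound as an orthonormal system.

\begin{lemma}\label{bessel}
For $g\in L^2(I,\sigma)$, let
\[
B_g(x)=\int_I g(k)e^{-i\theta(x,k)}\bigl(u'(x,k)-iku(x,k)\bigr)d\sigma(k).
\]
Then $\|B_g\|\le C\|g\|_\sigma$.
\end{lemma}

\begin{proof}
For $k,l\in I$, write $u_k=u(\cdot,k)$, $\theta_k=\theta(\cdot,k)$,
$w_k=u_k'-iku_k$, and
\[
D(x,k,l)=\int_0^x\bigl(u_k'u_l'+(q+kl)u_ku_l\bigr)ds.
\]
We have
\[
(k-l)D=ku_ku_l'-lu_k'u_l,\qquad
\theta_k'-\theta_l'=(k-l)\Bigl(1+\frac q{2kl}\Bigr).
\]
In the first identity, both sides vanish at $x=0$ and have the same
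derivative. Therefore
\begin{align}
e^{i(\theta_k-\theta_l)}\partial_x\bigl(e^{-i(\theta_k-\theta_l)}D\bigr)
&=u_k'u_l'+(q+kl)u_ku_l
-i\Bigl(1+\frac q{2kl}\Bigr)(ku_ku_l'-lu_k'u_l)\nonumber\\
&=w_k\overline{w_l}+\frac{iq}2\Bigl(\frac{w_k}k\,u_l
-u_k\frac{\overline{w_l}}l\Bigr).\label{flux}
\end{align}
Multiply \eqref{flux} by $e^{-i(\theta_k-\theta_l)}g(k)\overline{g(l)}$ and
integrate over $[0,X]\times I\times I$ with respect to
$dx\,d\sigma(k)\,d\sigma(l)$. Fubini's theorem applies because $u$ and $u'$
are bounded on $[0,X]\times I$. With the notation
\[
y_x=U\bigl(e^{-i\theta(x,\cdot)}g\bigr),\qquad
z_x=U\bigl(ke^{-i\theta(x,\cdot)}g\bigr),
\]
the result is
\begin{equation}\label{energy}
\int_0^X\bigl(|y_X'|^2+q|y_X|^2+|z_X|^2\bigr)ds
=\int_0^X|B_g|^2dx
-\Im\int_0^Xq(x)B_{g/k}(x)\overline{y_x(x)}\,dx.
\end{equation}

Let $N$ be the norm of the operator $g\mapsto B_g$ from $L^2(I,\sigma)$ to
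$L^2(0,X)$. It is finite because the kernel is bounded and $\sigma(I)<\infty$.
Take $\|g\|_\sigma\le1$. Since $|e^{-i\theta}|=1$, Lemma~\ref{sobolev} bounds
$\|y_x\|_\infty$, $\|y_x\|_{W^{1,2}}$ and $\|z_x\|$ by $C$, uniformly in $x$.
So the left side of \eqref{energy} is at most $C$. The last integral is at
most $C\|q\|\,\|B_{g/k}\|_{L^2(0,X)}\le CN$ in absolute value. Taking the
supremum over $g$ gives
\[
N^2\le C+CN.
\]
Thus $N$ is bounded independently of $X$.
\end{proof}

\begin{remark}
With $kx$ in place of $\theta$, the left side of \eqref{energy} would be the
energy in $[0,X]$ at time $X$ of the wave $y=U(e^{-ikt}g)$. Its derivative is
the flux $|y_x+y_t|^2+q|y|^2$ through the line $x=t$, where subscripts now
denote derivatives. The term $q|y|^2$ has no sign and need not be integrable.
The phase $Q/(2k)$ replaces it by a term that contains the factor $B_{g/k}$
and can be absorbed.
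\end{remark}

\section{Convergence of the modified Jost functions}

\begin{theorem}\label{jost}
There is a function $j$ on $(0,\infty)$ such that, for all $I$ and $x\ge0$,
\begin{equation}\label{conv}
\|j_x-j\|_{L^2(I,\sigma)}\le C\|q\|_{L^2(x,\infty)},
\end{equation}
and
\begin{equation}\label{mod}
|j|^2d\sigma=\frac2\pi k^2dk.
\end{equation}
In particular, $\sigma'>0$ and $j\neq0$ Lebesgue a.e., $j=0$ $\sigma_s$-a.e.,
and
\begin{equation}\label{ratio}
\int_I\Bigl|\frac{j_x}j-1\Bigr|^2dk+\int_I|j_x|^2d\sigma_s
\le C\int_x^\infty q^2ds.
\end{equation}
\end{theorem}

\begin{proof}
Let $x<R$ and $g\in L^2(I,\sigma)$. By \eqref{der} and Lemma~\ref{bessel},
\[
\Bigl|\int_I\overline{(j_R-j_x)}\,g\,d\sigma\Bigr|
=\frac12\Bigl|\int_x^RqB_{g/k}\,ds\Bigr|
\le C\|q\|_{L^2(x,\infty)}\|g\|_\sigma.
\]
By duality,
\begin{equation}\label{cauchy}
\|j_R-j_x\|_{L^2(I,\sigma)}\le C\|q\|_{L^2(x,\infty)}.
\end{equation}
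Hence $j_R$ has a limit $j$ in every $L^2(I,\sigma)$, and \eqref{conv} holds.

Now apply \eqref{cauchy} to the potential $q_R$. This does not change $j_x$,
$j_R$ or $C$, and it replaces $\sigma$ by $\sigma_R$. By \eqref{carmona} and
\eqref{uj}, $|j_R|^2d\sigma_R=\frac2\pi k^2dk$. So, if
$\varphi\in C_c(0,\infty)$ is supported in $I$ and $0\le\varphi\le1$, the
triangle inequality in $L^2(\varphi\,d\sigma_R)$ gives
\[
\left|\Bigl(\int\varphi|j_x|^2d\sigma_R\Bigr)^{1/2}
-\Bigl(\frac2\pi\int\varphi\,k^2dk\Bigr)^{1/2}\right|
\le C\|q\|_{L^2(x,\infty)}.
\]
Let $R\to\infty$ using \eqref{carmona}, and then let $x\to\infty$ using
\eqref{conv}. This proves \eqref{mod}.

Comparing the Lebesgue decompositions of the two sides of \eqref{mod}, we find
that $|j|^2\sigma'=2k^2/\pi$ a.e. and $|j|^2d\sigma_s=0$. Substituting these
into \eqref{conv} gives \eqref{ratio}.
\end{proof}

Estimate \eqref{ratio} is \cite[Theorem 3.1]{den} with a rate of convergence
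(see the Appendix). We record two consequences of \eqref{mod} and
\eqref{ratio}:
\begin{equation}\label{use}
\bar j\,d\sigma=\frac{2k^2}{\pi j}\,dk,\qquad
\sup_{x\ge0}\int_I\Bigl|\frac{j_x}j\Bigr|^2dk\le C.
\end{equation}

\section{The limiting profile of the wave}

The next result is \cite[Theorem 4.1]{den}.

\begin{theorem}\label{profile}
Suppose that $q\in L^2(\R^+)$ and that $Q(x)$ has a finite limit $Q(\infty)$.
Let $f\in\mathcal D(\sqrt{|H|})$ and $P_{(-\infty,0)}f=0$, and let
$y=e^{-it\sqrt{|H|}}f$ be the solution of \eqref{wave} with $\phi=f$,
$\psi=-i\sqrt{|H|}f$. Write $f=f_0+Ug$, where $Hf_0=0$. Then, for every
$x\in\R$,
\[
\lim_{T\to\infty}y(T+x,T)=\mu_f(x):=\frac1{\pi i}\int_0^\infty
\exp\Bigl(ikx-\frac{iQ(\infty)}{2k}\Bigr)\frac{kg(k)}{j(k)}\,dk,
\]
and $\mu_f\in W^{1,2}(\R)$.
\end{theorem}

\begin{proof}
The component $f_0$ does not move, and it tends to zero at infinity because
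$f_0\in W^{2,2}(\R^+)$. So we can assume that $f_0=0$. By \eqref{mod} and
Plancherel's theorem,
\[
\|\mu_f\|_\infty\le\|\mu_f\|_{W^{1,2}(\R)}\le C\|(1+k)g\|_\sigma<\infty.
\]
By Lemma~\ref{sobolev}, $\sup_{x,t}|y(x,t)|\le C\|(1+k)g\|_\sigma$ as well.
Therefore it suffices to consider $g$ supported in some $I$.

Insert \eqref{uj} into $y(T+x,T)=\int_Ie^{-ikT}g(k)u(T+x,k)d\sigma$. By
\eqref{conv} and the Cauchy--Schwarz inequality, replacing $j_{T+x}$ by $j$
and $Q(T+x)$ by $Q(\infty)$ produces an error $o(1)$. Thus
\[
y(T+x,T)=\int_I\frac{g}{2ik}\Bigl(\bar j\,e^{ikx-iQ(\infty)/(2k)}
-j\,e^{-ik(2T+x)+iQ(\infty)/(2k)}\Bigr)d\sigma+o(1).
\]
By \eqref{use}, the first term contributes $\mu_f(x)$, and the measure
$j\,d\sigma$ is absolutely continuous. The second term then tends to zero by
the Riemann--Lebesgue lemma.
\end{proof}

\section{The modified wave operator}

For $f\in L^2(\R^+)$, let $f_o$ be its odd extension and let $h$ be the
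restriction of $\hat f_o$ to $k>0$. The map $f\mapsto(2\pi)^{-1/2}h$ is
unitary on $L^2(\R^+)$. As in \cite{den}, put $H_1=P_{[0,\infty)}H$ and
\[
[W(t)f](x)=\frac1{2\pi}\int_0^\infty
\exp\Bigl(ik(t-x)+\frac{iQ(t)}{2k}\Bigr)h(k)\,dk.
\]
This function is defined on $\R$, and $\|W(t)f\|_{L^2(\R)}=\|f\|$. We restrict
it to $\R^+$ before applying functions of $H$. Define
\[
\Omega f=U\Bigl(\frac{\bar j\,h}{2ik}\Bigr).
\]
By \eqref{mod}, $\|\Omega f\|=\|f\|$. Since $j\ne0$ a.e. and $j=0$
$\sigma_s$-a.e., the range of $\Omega$ is the absolutely continuous subspace
of $H$.

The following theorem contains Theorem 5.1 and Proposition 5.1 of \cite{den}.

\begin{theorem}\label{main}
Let $q\in L^2(\R^+)$ and $f\in L^2(\R^+)$.

{\rm(a)} If $|q(x)|\le C(1+x)^{-1/2}$, then
\[
\lim_{t\to+\infty}\bigl\|e^{-it\sqrt{H_1}}W(t)f-\Omega f\bigr\|=0.
\]

{\rm(b)} Without any further assumption on $q$,
\[
\lim_{T\to+\infty}\frac1T\int_0^T
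\bigl\|e^{-it\sqrt{H_1}}W(t)f-\Omega f\bigr\|^2dt=0.
\]
\end{theorem}

\begin{proof}
All the operators involved have norm at most one, so we can assume that $h$ is
smooth and supported in some $I$. Constants $C_f$ will depend only on $f$ and
$q$. We claim that, for $0<L\le t$,
\begin{equation}\label{est}
\bigl\|e^{-it\sqrt{H_1}}W(t)f-\Omega f\bigr\|^2\le
C_f\Bigl(\|q\|_{L^2(t,\infty)}+\frac{1+|Q(t)|}L+\int_{t-L}^{t+L}|q|\,dx\Bigr).
\end{equation}
Put $w=W(t)f$, $y=e^{it\sqrt{H_1}}\Omega f$, and $\Delta=[t-L,t+L]$. Since
$\|w\|\le\|f\|=\|y\|$, the left side of \eqref{est} is at most
\begin{equation}\label{polar}
2\|f\|^2-2\Re\langle y,w\rangle_{L^2(\R^+)}.
\end{equation}
So only one inner product has to be computed.

By Plancherel's theorem, $\|(x-t)w\|_{L^2(\R)}$ is a constant multiple of
$\|\partial_k(e^{iQ(t)/(2k)}h)\|$. Hence
\begin{equation}\label{loc}
\|w\|_{L^2(\R\setminus\Delta)}\le C_f\,\frac{1+|Q(t)|}L.
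\end{equation}

Next we describe $y$ on $\Delta$. By \eqref{use},
\[
y(x)=\frac1{\pi i}\int_Ie^{ikt}\,\frac{h(k)}{j(k)}\,ku(x,k)\,dk.
\]
Variation of constants, started at the point $t$, gives
\begin{align*}
ku(x,k)={}&\frac1{2i}\Bigl(\overline{j_t}\,e^{i\theta(t,k)+ik(x-t)}
-j_t\,e^{-i\theta(t,k)-ik(x-t)}\Bigr)\\
&+\int_t^x\sin(k(x-s))\,q(s)u(s,k)\,ds.
\end{align*}
Accordingly, $y=y_1+y_2+r$, where
\begin{align*}
y_1(x)&=\frac1{2\pi}\int_I\frac{j_t}j\,
e^{ik(t-x)+iQ(t)/(2k)}h\,dk,\\
y_2(x)&=-\frac1{2\pi}\int_I\frac{\overline{j_t}}j\,
e^{ik(t+x)-iQ(t)/(2k)}h\,dk,\\
r(x)&=\frac1{\pi i}\int_t^xq(s)\left[\int_I\sin(k(x-s))\,e^{ikt}\,
\frac{u(s,k)}{j(k)}\,h(k)\,dk\right]ds.
\end{align*}
The functions $y_1$ and $y_2$ are defined on all of $\R$. By Plancherel's
theorem, \eqref{ratio} and \eqref{use},
\[
\|y_1-w\|_{L^2(\R)}\le C_f\|q\|_{L^2(t,\infty)},\qquad
\|y_1+y_2\|_{L^2(\R)}\le C_f.
\]
Also $y_2\perp w$ in $L^2(\R)$, because their Fourier transforms are supported
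on opposite half-lines. Finally, $|ku(s,k)|\le|j_s(k)|$ by \eqref{uj}. So, by
\eqref{use} and Plancherel's theorem, the expression in square brackets has
norm at most $C_f$ in $L^2(\R,dx)$ for every $s$. Minkowski's inequality
yields
\[
\|r\|_{L^2(\Delta)}\le C_f\int_\Delta|q|\,ds.
\]
These bounds and \eqref{loc} control all terms on the right side of
\begin{align*}
\langle y,w\rangle_{L^2(\R^+)}-\|f\|^2={}&\langle y_1-w,w\rangle_{L^2(\R)}
+\langle r,w\rangle_{L^2(\Delta)}\\
&+\langle y,w\rangle_{L^2(\R^+\setminus\Delta)}
-\langle y_1+y_2,w\rangle_{L^2(\R\setminus\Delta)}.
\end{align*}
In view of \eqref{polar}, this proves \eqref{est}.

It remains to choose $L$. For every $A$ we have
$\int_0^t|q|\le\int_0^A|q|+\sqrt t\,\|q\|_{L^2(A,\infty)}$, and therefore
\begin{equation}\label{small}
|Q(t)|\le\int_0^t|q|\,dx=o(\sqrt t),\qquad t\to\infty.
\end{equation}
For (a), fix $\epsilon>0$ and take $L=\epsilon\sqrt t$. The first two terms in
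\eqref{est} tend to zero, and the third is at most $C_f\epsilon$ for large
$t$. Since $\epsilon$ is arbitrary, (a) follows. For (b), take $L=\sqrt t$,
$t\ge1$. The first two terms again tend to zero. For the third, Fubini's
theorem and \eqref{small} give
\[
\frac1T\int_1^T\int_{t-\sqrt t}^{t+\sqrt t}|q(x)|\,dx\,dt
\le\frac2{\sqrt T}\int_0^{2T}|q(x)|\,dx\to0.\qedhere
\]
\end{proof}

\begin{remark}
Ballistic propagation follows. Let $v\in L^2(\R^+)$ have absolutely continuous
component $P_{\rm ac}v=\Omega f$. In case (a),
$\langle e^{it\sqrt{H_1}}v,W(t)f\rangle\to\langle v,\Omega f\rangle=\|f\|^2$.
By \eqref{loc}, \eqref{small} and density, the norm of $W(t)f$ outside
$|x-t|<\sqrt t$ tends to zero. Hence
\[
\liminf_{t\to\infty}\int_{t-\sqrt t}^{t+\sqrt t}
\bigl|e^{it\sqrt{H_1}}v\bigr|^2dx\ge\|P_{\rm ac}v\|^2.
\]
For an arbitrary $q\in L^2(\R^+)$, part (b) gives the same conclusion along a
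set of times of density one.
\end{remark}

\section{Appendix}

Formula \eqref{defj} defines $j_R(k)$ as an analytic function of $k\ne0$. In
\cite{den}, the modified Jost function $j_m$ is the limit of $j_R$ in the
upper half-plane $\mathbb C^+$, and its values on $\R$ are boundary values.
The proofs above do not need this description. We verify it only to show that
\eqref{ratio} contains \cite[Theorem 3.1]{den} as stated there. Negative $k$
are covered by the symmetry $j_R(-\bar k)=\overline{j_R(k)}$.

\begin{lemma}
As $R\to\infty$, $j_R$ converges locally uniformly in $\mathbb C^+$ to a
function $j_m$, and $j_m$ has nontangential limit $j(k)$ at a.e. $k>0$.
\end{lemma}

\begin{proof}
Let $H_0$ and $H_R$ be the operators with potentials $0$ and $q_R$. Put
$\eta=\Im k>0$ and $A_R=(H_0-k^2)^{-1}q_R$. The Jost--Pais formula \cite{jp}
states that the Jost function $F(0)$ of Section 2.1 equals $\det(1+A_R)$.
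Since $\operatorname{tr}A_R=(\hat q_R(2k)-Q(R))/(2ik)$, this means that
\[
j_R(k)=\exp\Bigl(\frac{\hat q_R(2k)}{2ik}\Bigr){\det}_2(1+A_R).
\]
The kernel of $(H_0-k^2)^{-1}$ is bounded by $|k|^{-1}e^{-\eta|x-s|}$. So
$A_R$ converges in the Hilbert--Schmidt norm, locally uniformly in $k$, and
the first claim follows.

Let $\mathcal T$ be the closed isosceles triangle in $\overline{\mathbb C^+}$
with base $I=[a,b]$ and base angles $\pi/12$. For
$k\in\mathcal T\setminus I$, we have
\[
|\hat q_R(2k)|+\|A_R\|_{HS}\le C\eta^{-1/2},\quad \|q_RA_R\|_{HS}\le C,\quad
\|(H_R-k^2)^{-1}\|\le C\eta^{-1}.
\]
By the resolvent identity, $(1+A_R)^{-1}=1+K_R$ with
$K_R=-A_R+(H_R-k^2)^{-1}q_RA_R$, so $\|K_R\|_{HS}\le C\eta^{-1}$. The standard
relations \cite[Chapter 9]{ideals}
\[
{\det}_2(1+A_R)\,{\det}_2(1+K_R)=e^{\operatorname{tr}A_RK_R},\qquad
|{\det}_2(1+K_R)|\le e^{\|K_R\|_{HS}^2/2}
\]
now give $|j_R(k)|^{-1}\le\exp(C\eta^{-2})$.

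The function $\Phi(k)=\exp(-(k-a)^{-3}-(b-k)^{-3})$ extends continuously to
$\mathcal T$, and $|\Phi|\le\exp(-c\eta^{-3})$ on the lateral sides, with
$c>0$. Thus $\Phi/j_R$ is bounded on these sides uniformly in $R$. On the base
$j_R$ has no zeros, and
\[
\int_I\Bigl|\frac1{j_R}-\frac1j\Bigr|dk\le
\Bigl\|\frac1{j_R}\Bigr\|_{L^2(I)}\Bigl\|\frac{j_R}j-1\Bigr\|_{L^2(I)}\to0
\]
by \eqref{carmona} and \eqref{ratio}. For $k$ inside $\mathcal T$, we can
therefore let $R\to\infty$ in Cauchy's formula
\[
\frac{\Phi(k)}{j_R(k)}=\frac1{2\pi i}\int_{\partial\mathcal T}
\frac{\Phi(\zeta)}{j_R(\zeta)}
\Bigl(\frac1{\zeta-k}-\frac1{\zeta-\bar k}\Bigr)d\zeta.
\]
In the limit, $\Phi/j_m$ is the sum of the Poisson integral of $\chi_I\Phi/j$
and an integral over the lateral sides. The latter tends to zero as $k$
approaches a point of $(a,b)$. Fatou's theorem finishes the proof.
\end{proof}

\end{document}
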